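\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title{The Relations Between Cycle Integrals of Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the linear and algebraic relations that hold, along every closed geodesic, between cycle integrals of nearly holomorphic modular forms and weak Maass forms of arbitrary growth: each one follows from integration by parts. This is true for every non-elementary Fuchsian group, so that the geodesics of a thin subgroup already determine a modular function or a Maass cusp form. We also show that the only integer-valued cycle integrals on the modular surface are the multiples of the Rademacher symbol.
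\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda(z)=Az^{2}+Bz+C$ be an integral quadratic polynomial whose discriminant $d$ is positive and not a square. Its stabilizer in $\PSL_{2}(\Zb)$ is generated by a hyperbolic element $\gamma$, and the semicircle joining its roots projects to a closed geodesic $c(\gamma)$. We orient it so that $\sqrt{d}\,dz/\lambda(z)$ is the arc length. If $f$ transforms with weight $2k$ on the upper half-plane $\mathcal{H}$, then its normalized \emph{cycle integral} is
\begin{equation} \label{cycdef}
I_{\gamma}(f):=(-i)^{k}d^{\frac{1-k}{2}}\int_{c(\gamma)}f(z)\lambda(z)^{k-1}dz.
\end{equation}
For cusp forms, sums of these numbers are the Fourier coefficients of the Shintani lift \cite{Sh}. For the $j$-function, \cite{Kan} and \cite{DIT} proposed them as real quadratic analogues of singular moduli. For the Eisenstein series $E_{2}^{*}=E_{2}-\frac{3}{\pi y}$ one obtains an integer, the Rademacher symbol
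\[\Psi(\gamma)=\int_{c(\gamma)}E_{2}^{*}(z)dz=I_{\gamma}(iE_{2}^{*}).\]

Forms of quite different kinds can have the same cycle integrals. Bringmann, Guerzhoy and Kane \cite{BGK} found such identities between weakly holomorphic forms and cusp forms, and Alfes-Neumann and Schwagenscheidt \cite{ANS2} extended them to derivatives of weak Maass forms. Li and Zemel \cite{LZ} evaluated the Shintani lift of every nearly holomorphic modular form. They observed that the twisted traces of $JE_{2}^{*}$, with $J=j-744$, reproduce the numbers that \cite{ANS1} had obtained from a harmonic Maass form. One would like a list of all the relations between cycle integrals, and in particular to know whether those of $j$ and $jE_{2}^{*}$ can be expressed through classical invariants of the geodesic. They cannot, even on a very sparse set of geodesics.

\begin{thm} \label{jthm}
Let $\Gamma$ be any non-elementary subgroup of $\PSL_{2}(\Zb)$. Then the functions
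\[|\operatorname{tr}\gamma|,\qquad I_{\gamma}(j^{m}),\qquad I_{\gamma}(j^{m}E_{2}^{*})\qquad(m\geq0)\]
on the set of primitive hyperbolic elements of $\Gamma$ are algebraically independent over $\Cb$.
\end{thm}

For the general statement we use the operators
\begin{equation} \label{ops}
R=2i\partial_{z}+\tfrac{2k}{y},\qquad L=-2iy^{2}\partial_{\overline{z}},\qquad\Delta_{2k}=-RL
\end{equation}
on forms of weight $2k$, where $R$ is always taken in the weight of the form on which it acts. Given a Fuchsian group $\Gamma$, let $\A_{2k}(\Gamma)$ be the space of smooth forms of weight $2k$ that are annihilated by some non-zero polynomial in $\Delta_{2k}$, and put $\A(\Gamma):=\bigoplus_{k\in\Zb}\A_{2k}(\Gamma)$. \emph{No growth condition is imposed.} This space contains the nearly holomorphic forms, the harmonic and polyharmonic Maass forms, and the weak Maass forms of every eigenvalue. We extend $I_{\gamma}$ to it linearly. Integration by parts gives
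\begin{equation} \label{obvious}
I_{\gamma}(Ru+Lu)=0\qquad\text{for }u\in\A(\Gamma),
\end{equation}
and our main result is that nothing else ever happens.

\begin{thm} \label{relthm}
Let $\Gamma$ be a non-elementary Fuchsian group.
\begin{enumerate}
\item An element $f\in\A(\Gamma)$ satisfies $I_{\gamma}(f)=0$ for all hyperbolic $\gamma\in\Gamma$ if and only if $f\in(R+L)\A(\Gamma)$.
\item If $f_{1},\dots,f_{r}\in\A(\Gamma)$ are linearly independent modulo $(R+L)\A(\Gamma)$, then $|\operatorname{tr}\gamma|,I_{\gamma}(f_{1}),\dots,I_{\gamma}(f_{r})$ are algebraically independent functions on the set of primitive hyperbolic elements of $\Gamma$.
\end{enumerate}
\end{thm}

For the forms studied in \cite{LZ} the kernel can be written down. We denote by $M_{2k}^{!}(\Gamma)$ and $\widetilde{M}_{2k}^{!}(\Gamma)$ the spaces of holomorphic and nearly holomorphic forms with at most linear exponential growth at the cusps.

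\begin{thm} \label{nhthm}
Let $\Gamma$ have finite index in $\PSL_{2}(\Zb)$. All the cycle integrals of $f\in\widetilde{M}_{2k}^{!}(\Gamma)$ vanish if and only if $f$ is a finite sum
\[f=\sum_{b\geq0}R^{2b+1}h_{b}\qquad\text{with}\qquad h_{b}\in M_{2k-4b-2}^{!}(\Gamma).\]
\end{thm}

The same method shows that the integrality of the Rademacher symbol is an isolated phenomenon.

\begin{thm} \label{intthm}
Let $\Gamma=\PSL_{2}(\Zb)$, and assume that $f\in\A(\Gamma)$ satisfies $I_{\gamma}(f)\in\Zb$ for all hyperbolic $\gamma$. Then $f\in imE_{2}^{*}+(R+L)\A(\Gamma)$ for some $m\in\Zb$, so that $I_{\gamma}(f)=m\Psi(\gamma)$.
\end{thm}

Our last result is statistical. By a \emph{Schottky group} we mean a free convex cocompact Fuchsian group of rank at least 2. We call $f\in\A_{0}(\Gamma)$ \emph{regular} if it is annihilated by a polynomial in $\Delta_{0}$ with no root of the form $-n(n+1)$ for odd $n\geq1$. Maass cusp forms, the real and imaginary parts of $j^{m}$, and $\log(y|\eta|^{4})$ are regular.

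\begin{thm} \label{densthm}
Let $\Gamma$ be a Schottky group, and let $f_{1},\dots,f_{r}\in\A_{0}(\Gamma)$ be real and regular, with $1,f_{1},\dots,f_{r}$ linearly independent. Order the primitive conjugacy classes of $\Gamma$ by length. Then for every non-zero polynomial $P$, the classes with $P\big(I_{\gamma}(f_{1}),\dots,I_{\gamma}(f_{r})\big)=0$ have density zero.
\end{thm}

In particular, the periods of a Maass cusp form are non-zero along almost all the geodesics of any Schottky subgroup of $\PSL_{2}(\Zb)$. For the set of all closed geodesics this was proved in \cite{CN}.

\begin{rmk}
The coincidence from \cite{LZ} comes from an identity on each geodesic. Let $\tilde{J}$ be harmonic of weight 2 with $L\tilde{J}=\overline{J}$. Since $d(f\,dz)=-Lf\,\frac{dx\,dy}{y^{2}}$ and $LE_{2}^{*}=\frac{3}{\pi}$, the form $JE_{2}^{*}dz-\frac{3}{\pi}\overline{\tilde{J}dz}$ is closed, and hence exact on the modular curve. Thus $\int_{c(\gamma)}JE_{2}^{*}dz$ is $\frac{3}{\pi}$ times the complex conjugate of $\int_{c(\gamma)}\tilde{J}dz$.
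\end{rmk}

\begin{rmk}
These theorems treat cycle integrals as functions of the geodesic. They fall short of the arithmetic problem behind the subject: we do not prove that any single number $I_{\gamma}(j)$ is irrational.
\end{rmk}

For holomorphic cusp forms on a lattice, the vanishing statement in Theorem \ref{relthm} is due to Katok \cite{Kat}. Her proof follows Guillemin and Kazhdan \cite{GK}, who treated smooth forms on compact surfaces. One first uses the theorem of Liv\v{s}ic \cite{Liv} to write $f$ as the derivative of a function $u$ along the geodesic flow, and then shows by an $L^{2}$ estimate that $u$ involves only finitely many weights. Surfaces with cusps are treated in \cite{GBL}, under growth conditions. We keep this plan, but neither step is available for forms of exponential growth, and for a thin group the theorem of Liv\v{s}ic defines $u$ only on a fractal set.

We therefore continue $u$ analytically from that set. It is analytic along the stable and the unstable horocycles, and Siciak's theorem on separately analytic functions extends it to a neighborhood. The idea of deducing regularity from these two directions is taken from the regularity theory of the Liv\v{s}ic equation (see \cite{dlL} and \cite{NT}). The new step uses the Casimir operator. On the space of geodesics it is a wave operator, whose characteristics are the same two directions, and it carries $u$ across the gaps of the limit set to the whole group. Finally, a recursion along single closed geodesics replaces the $L^{2}$ estimate.

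Section \ref{Flow} sets up the geodesic flow, and Section \ref{Cont} contains the analytic continuation and the finiteness of the weights. In Section \ref{Rel} we prove the main result, Theorem \ref{main}, and deduce the five theorems above.

\section{Modular Forms and the Geodesic Flow \label{Flow}}

Here we translate cycle integrals into integrals over closed orbits, and collect the standard facts from dynamics that will be used.

\subsection{Differential Operators}

In $G:=\PSL_{2}(\Rb)$ we write
\[a_{t}=\big(\begin{smallmatrix}e^{t/2}&0\\0&e^{-t/2}\end{smallmatrix}\big),\quad n_{x}=\big(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\big),\quad\overline{n}_{y}=\big(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\big),\quad k_{\theta}=\big(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\big),\]
and let $K$ be the group of the $k_{\theta}$. A form $f$ of weight $2n$ is identified with the function $g\mapsto f(gi)(ci+d)^{-2n}$ on $\Gamma\backslash G$, where $(c,d)$ is the lower row of $g$. Right translation by $k_{\theta}$ multiplies this function by $e^{2in\theta}$. Every smooth function $w$ on $\Gamma\backslash G$ is the sum of its components $w_{n}$ of weight $2n$, and these decay faster than any power of $|n|$, uniformly on compact sets. We call $w$ \emph{$K$-finite} if almost all of them vanish.

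The operators $R$ and $L$ become complex conjugate left-invariant vector fields, and the generator of the geodesic flow $g\mapsto ga_{t}$ is
\[X=\tfrac{1}{2}(R+L).\]
The Casimir operator $\Omega$ is real and commutes with left and right translations. We normalize it so that
\begin{equation} \label{Casimir}
RL=\Omega-n(n-1)\qquad\text{and}\qquad LR=\Omega-n(n+1)\qquad\text{in weight }2n.
\end{equation}
Thus $\A(\Gamma)$ consists of the $K$-finite functions that are annihilated by a non-zero polynomial in $\Omega$. It is stable under $R$, $L$, complex conjugation, and the projections onto the generalized eigenspaces of $\Omega$. Each of its elements is annihilated by a non-zero polynomial in the elliptic operator $\Omega+\frac{1}{2}\partial_{\theta}^{2}$, and is therefore real-analytic.

\subsection{Closed Orbits and Schottky Groups}

The orbit of $g\in G$ runs along the geodesic from $g0$ to $g\infty$. Given a hyperbolic element $\gamma\in\Gamma$, choose $g$ with $\gamma g=ga_{\ell}$ for $\ell=\ell(\gamma)>0$, and set
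\[I_{\gamma}(f):=\int_{0}^{\ell}f(ga_{t})dt.\]
This agrees with Equation \eqref{cycdef}, as one sees by moving the geodesic to the imaginary axis. Equation \eqref{obvious} is now the fundamental theorem of calculus.

Let $\Gamma$ be a Schottky group, with limit set $\Lambda\subseteq\mathbb{P}^{1}(\Rb)$, and put
\[Z^{+}:=\{g\in G\mid g\infty\in\Lambda\},\qquad Z^{-}:=\{g\in G\mid g0\in\Lambda\},\qquad Z:=Z^{+}\cap Z^{-}.\]
We need three well-known facts.
\begin{enumerate}
\item[(S1)] The quotient $\Gamma\backslash Z$ is a compact, locally maximal hyperbolic set for the flow. It has a dense orbit, and it is the closure of the union of the closed orbits. It is coded by reduced words in free generators of $\Gamma$, and the integrals of a smooth function over closed orbits are Birkhoff sums of a H\"older function.
\item[(S2)] The set $\Lambda$ is a Cantor set that is non-thin, in the sense of potential theory, at each of its points. Indeed, it is uniformly perfect \cite{BP}, hence satisfies a capacity density condition \cite{Po}, and Wiener's criterion applies.
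\item[(S3)] Sufficiently high powers of two or more hyperbolic elements with pairwise disjoint fixed point sets freely generate a Schottky group. In particular, every non-elementary Fuchsian group contains Schottky groups.
\end{enumerate}

For small $x$ and $y$, put $\delta:=1-xy$ and $\tau:=-2\log\delta$. Then
\begin{equation} \label{mxy}
m(x,y):=\begin{pmatrix}1/\delta&x\\y/\delta&1\end{pmatrix}=n_{x}\overline{n}_{y/\delta}=\overline{n}_{y}n_{x/\delta}a_{\tau}.
\end{equation}
This matrix sends $0$ to $x$ and $\infty$ to $1/y$. The map $(x,y,t)\mapsto gm(x,y)a_{t}$ is an analytic chart around $g$. If $g\in Z$, then in this chart $Z$ is the product of an interval with $E_{1}\times E_{2}$, where
\begin{equation} \label{Edef}
E_{1}:=\{x\in(-\rho,\rho)\mid gx\in\Lambda\},\qquad E_{2}:=\{y\in(-\rho,\rho)\mid g(1/y)\in\Lambda\}
\end{equation}
for a small $\rho>0$.

\begin{lem} \label{unique}
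A germ of an analytic function at a point of $Z$ that vanishes on $Z$ is zero.
\end{lem}

\begin{proof}
The sets $E_{1}$ and $E_{2}$ have no isolated points, so the identity theorem applies in one variable at a time.
\end{proof}

From now on $c$ is 0 or 1, so that $\Rb/c\Zb$ is the line or the circle. The next lemma is the theorem of Liv\v{s}ic \cite{Liv}; we recall the argument.

\begin{lem} \label{Livsic}
Let $\Gamma$ be a Schottky group and $f$ a smooth real function on $\Gamma\backslash G$, with $I_{\gamma}(f)\in c\Zb$ for all $1\neq\gamma\in\Gamma$. Then there is a continuous function $u:\Gamma\backslash Z\to\Rb/c\Zb$ such that
\begin{equation} \label{flowrel}
u(ga_{T})-u(g)=\int_{0}^{T}f(ga_{t})dt.
\end{equation}
\end{lem}

\begin{proof}
Define $u$ by Equation \eqref{flowrel} on a dense orbit. Suppose that two points of this orbit are at a small distance $\epsilon$. By the closing lemma, the segment between them is shadowed by a closed orbit, at a distance that is $O(\epsilon)$ at the ends and decreases exponentially towards the middle. The integral of $f$ over the segment is therefore within $O(\epsilon)$ of $c\Zb$. Hence $u$ is uniformly continuous, and it extends to $\Gamma\backslash Z$.
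\end{proof}

\section{Analytic Continuation \label{Cont}}

In the first three subsections $\Gamma$ is a Schottky group, $f\in\A(\Gamma)$ is real with all its cycle integrals in $c\Zb$, and $u$ is the function from Lemma \ref{Livsic}. We fix a real polynomial $P_{0}\neq0$ with $P_{0}(\Omega)f=0$, and put $Q(T):=T^{2}P_{0}(T)$. Differential operators without constant term act on $\Rb/c\Zb$-valued functions through local lifts.

\subsection{Uniform Analyticity}

\begin{lem} \label{radius}
There is a neighborhood $V$ of the identity in $\PSL_{2}(\Cb)$ such that for every $g\in Z$, the function $h\mapsto f(gh)$ extends from $V\cap G$ to a holomorphic function $f_{g}$ on $V$. These functions are bounded uniformly in $g$.
\end{lem}

\begin{proof}
Let $\mathcal{E}\subseteq C^{\infty}(G)$ be the kernel of a left-invariant elliptic operator that annihilates $f$. It is a Fr\'echet space of analytic functions. Using exponential coordinates at the identity, let $\mathcal{E}_{N}$ consist of the $\varphi\in\mathcal{E}$ with $|\partial^{\beta}\varphi(1)|\leq N^{|\beta|+1}\beta!$ for every multi-index $\beta$. These sets are closed, convex and balanced, and their union is $\mathcal{E}$. By Baire's theorem one of them is a neighborhood of zero, so it absorbs every bounded set. The left translates of $f$ by elements of $Z$ form a bounded set, because $\Gamma\backslash Z$ is compact. Their Taylor series thus converge, with a common bound, on the polydisc of radius $\frac{1}{2N}$.
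\end{proof}

For $g\in Z$ and small complex $x$ and $y$ we can now define
\begin{align*}
S(g,x)&:=\int_{0}^{\infty}\big[f_{ga_{t}}(1)-f_{ga_{t}}(n_{e^{-t}x})\big]dt,\\
U(g,y)&:=\int_{0}^{\infty}\big[f_{ga_{-t}}(\overline{n}_{e^{-t}y})-f_{ga_{-t}}(1)\big]dt.
\end{align*}
The integrands are $O(e^{-t})$ by Lemma \ref{radius} and the Schwarz lemma. Both functions are therefore holomorphic on a disc that does not depend on $g$.

If $g$ and $gn_{x}$ are in $Z$, then the distance between $ga_{T}$ and $gn_{x}a_{T}=ga_{T}n_{e^{-T}x}$ tends to zero as $T\to\infty$. Equation \eqref{flowrel} and the uniform continuity of $u$ give the first of the identities
\begin{equation} \label{horo}
u(gn_{x})-u(g)=S(g,x),\qquad u(g\overline{n}_{y})-u(g)=U(g,y)
\end{equation}
in $\Rb/c\Zb$. The second one holds when $g$ and $g\overline{n}_{y}$ are in $Z$, by letting $T\to-\infty$.

\subsection{Separately Analytic Functions}

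We shall use the following case of the cross theorem of Siciak \cite{Si} (see Theorem 5.4.1 of \cite{JP}).

\begin{thm} \label{cross}
Let $B\subseteq\Cb$ be an open disc, and let $E_{1},E_{2}\subseteq B$ be non-empty sets that are non-thin at each of their points. Let $\Phi$ be a function on $(E_{1}\times B)\cup(B\times E_{2})$ such that $\Phi(x,\cdot)$ is holomorphic for $x\in E_{1}$ and $\Phi(\cdot,y)$ is holomorphic for $y\in E_{2}$. Then $\Phi$ is the restriction of a holomorphic function on a neighborhood of this set.
\end{thm}

\begin{prop} \label{local}
The function $u$ extends to a $\Gamma$-invariant analytic function on a $\Gamma$-invariant neighborhood of $Z$, where it satisfies $Xu=f$ and $Q(\Omega)u=0$.
\end{prop}

\begin{proof}
Fix $g\in Z$, let $B$ be the disc of a small radius $\rho$ around 0, and let $E_{1}$ and $E_{2}$ be as in Equation \eqref{Edef}. For $x\in E_{1}$ and $y\in E_{2}$, the points $gn_{x}$, $g\overline{n}_{y}$ and $gm(x,y)$ all lie in $Z$. We apply Equations \eqref{flowrel} and \eqref{horo} along the two factorizations in Equation \eqref{mxy}. This shows that $u\big(gm(x,y)\big)-u(g)$ is congruent modulo $c\Zb$ to each of
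\begin{align*}
\Phi_{1}(x,y)&:=S(g,x)+U(gn_{x},y/\delta),\\
\Phi_{2}(x,y)&:=U(g,y)+S(g\overline{n}_{y},x/\delta)+\tau\int_{0}^{1}f_{g}(\overline{n}_{y}n_{x/\delta}a_{s\tau})ds.
\end{align*}
The function $\Phi_{1}$ is defined on $E_{1}\times B$ and is holomorphic in $y$, while $\Phi_{2}$ is defined on $B\times E_{2}$ and is holomorphic in $x$.

If $c=0$ then they agree on $E_{1}\times E_{2}$, and Theorem \ref{cross} applies by (S2). If $c=1$ then we apply it to $e^{2\pi i\Phi_{1}}$ and $e^{2\pi i\Phi_{2}}$, and take a logarithm near the origin. In both cases we obtain a holomorphic function $\varphi$ near $(0,0)$ that represents $u\big(gm(x,y)\big)-u(g)$ on $E_{1}\times E_{2}$. The formula
\[u\big(gm(x,y)a_{T}\big):=u(g)+\operatorname{Re}\varphi(x,y)+\int_{0}^{T}f\big(gm(x,y)a_{t}\big)dt\]
extends $u$ analytically around $g$, with $Xu=f$. By Lemma \ref{unique} these germs are compatible with each other and with $\Gamma$. They therefore come from one function on a neighborhood of the compact set $\Gamma\backslash Z$.

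The function $\Omega P_{0}(\Omega)u$ is real-valued, and its derivative along $X$ is $\Omega P_{0}(\Omega)f=0$. It is constant on $Z$, because there is a dense orbit, and hence near $Z$, by Lemma \ref{unique}. One more application of $\Omega$ gives $Q(\Omega)u=0$ on a smaller neighborhood.
\end{proof}

\subsection{The Wave Equation on the Space of Geodesics}

The map $g\mapsto(g\infty,g0)$ identifies the space of orbits of the flow on $G$ with
\[\D:=\{(\xi,\eta)\in\mathbb{P}^{1}(\Rb)^{2}\mid\xi\neq\eta\}.\]
On flow-invariant functions the Casimir operator acts as $\square:=-(\xi-\eta)^{2}\partial_{\xi}\partial_{\eta}$. In angular coordinates on the two circles, this is the mixed derivative times a nowhere vanishing analytic function. A \emph{rectangle} in $\D$ is a product of two disjoint closed arcs.

\begin{lem} \label{Goursat}
Let $\mathcal{R}$ be a rectangle, $\mathcal{L}$ the union of two adjacent sides, and $\psi$ an analytic function near $\mathcal{R}$. Let $P\neq0$ be a polynomial. Then every analytic solution $h$ of $P(\square)h=\psi$ near $\mathcal{L}$ extends analytically to a neighborhood of $\mathcal{R}$.
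\end{lem}

\begin{proof}
We use induction on the degree of $P$, the case of degree 0 being trivial. If $\mu$ is a root of $P$, then $(\square-\mu)h$ extends by the induction hypothesis. Choose angular coordinates that vanish at the corner of $\mathcal{L}$. We then have $\partial_{\xi}\partial_{\eta}h=ph+\psi_{1}$, with $p$ and $\psi_{1}$ analytic near $\mathcal{R}$. Take bounded convex complex neighborhoods of the two arcs, so thin that $p$, $\psi_{1}$, $h(\xi,0)$ and $h(0,\eta)$ are bounded and holomorphic on their product. There the equation
\[H(\xi,\eta)=h(\xi,0)+h(0,\eta)-h(0,0)+\int_{0}^{\xi}\int_{0}^{\eta}(pH+\psi_{1})\]
has a unique bounded holomorphic solution, since the $n$th power of the operator $H\mapsto\int_{0}^{\xi}\int_{0}^{\eta}pH$ has norm at most $C^{n}/n!^{2}$. The same uniqueness on a small bidisc shows that $H=h$ near the corner, and hence along all of $\mathcal{L}$.
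\end{proof}

\begin{prop} \label{global}
There is an analytic function $u:\Gamma\backslash G\to\Rb/c\Zb$ with $Xu=f$. It is unique up to an additive constant, and it satisfies $Q(\Omega)u=0$.
\end{prop}

\begin{proof}
The difference of two solutions is constant on $Z$, so uniqueness follows from Lemma \ref{unique}. For the rest it suffices to continue the function from Proposition \ref{local} analytically to $G$, since the invariance and the two equations then persist.

We first continue it along $Z^{+}\cup Z^{-}$. Every $g\in Z^{+}$ can be written as $g'n_{x}$ with $g'\in Z$, where $x$ is locally bounded as a function of $g$. Thus $ga_{t}$ lies in the neighborhood from Proposition \ref{local} for all $t\geq T$, and $T$ can be chosen locally uniformly. The formula
\[u(h):=u(ha_{T})-\int_{0}^{T}f(ha_{t})dt\]
defines a germ at $g$ that does not depend on $T$. It satisfies both equations, because $X$ and $\Omega$ commute with the flow. We treat $Z^{-}$ in the same way with negative times. Both constructions return the given germs on $Z$. We have thus obtained a continuous section of the sheaf of analytic functions over the closed set $Z^{+}\cup Z^{-}$.

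Next we pass to $\D$. Let $u^{0}(g)$ be the integral of $f$ along the orbit of $g$, starting from the point that is closest to $i\in\mathcal{H}$. This is an analytic function on $G$ with $Xu^{0}=f$. The function $\psi:=-Q(\Omega)u^{0}$ is flow-invariant, so it is an analytic function on $\D$. The germs of $u-u^{0}$ are flow-invariant as well. They define an analytic solution $h$ of $Q(\square)h=\psi$ on a neighborhood of the closed set
\[\mathcal{C}:=\{(\xi,\eta)\in\D\mid\xi\in\Lambda\text{ or }\eta\in\Lambda\}.\]

We call the components of $\mathbb{P}^{1}(\Rb)\setminus\Lambda$ \emph{gaps}. Distinct gaps have disjoint closures, since $\Lambda$ is perfect. A component $W$ of $\D\setminus\mathcal{C}$ is of one of two kinds.

If $W$ is a product of two distinct gaps, then its closure is a rectangle with boundary in $\mathcal{C}$. We lift $h$ to a real function along two adjacent sides, and Lemma \ref{Goursat} gives an analytic function $h_{W}$ near the rectangle. By analytic continuation, $h_{W}$ and $h$ have the same germs along the whole boundary.

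Otherwise $W$ is one half of the square of a gap $(p,q)$, say $W=\{p<\xi<\eta<q\}$. Its closure in $\D$ is the union of the rectangles $[p,\xi]\times[\eta,q]$, and each of these has its two sides through $(p,q)$ in $\mathcal{C}$. The extensions from Lemma \ref{Goursat} agree on overlaps, which are rectangles containing this corner. Again they give a function $h_{W}$ with the same germs as $h$ along the boundary of $W$ in $\D$.

It remains to see that these functions fit together. Around a point of $\mathcal{C}$ take a small open square $\Sigma\subseteq\D$ on which $h$ is defined. If $W$ meets $\Sigma$, then $W\cap\Sigma$ is a product of two intervals, and it has a boundary point on $\mathcal{C}\cap\Sigma$. Hence $h_{W}=h$ on $W\cap\Sigma$. So $h$ continues analytically to $\D$, and $u^{0}+h$ is the required function.
\end{proof}

\subsection{Finiteness of the Weights}

\begin{prop} \label{finite}
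Let $\Gamma$ be a non-elementary Fuchsian group. Let $w$ be a smooth function on $\Gamma\backslash G$ with $P(\Omega)w=0$ for a polynomial $P\neq0$. If $Xw$ is $K$-finite, then so is $w$.
\end{prop}

\begin{proof}
We argue by induction on the degree of $P$, the case of degree 0 being trivial. If $\mu$ is a root of $P$, then $(\Omega-\mu)w$ is $K$-finite by the induction hypothesis. Put $\mu_{n}:=n(n-1)-\mu$. There is $n_{0}\geq1$ such that for all $n\geq n_{0}$ we have
\[\mu_{n}\neq0,\qquad\Omega w_{n}=\mu w_{n},\qquad Rw_{n}+Lw_{n+2}=0.\]
Writing $v_{n}:=Rw_{n}$ and using Equation \eqref{Casimir}, we find for such $n$ that
\begin{equation} \label{rec}
2Xw_{n+2}=v_{n+2}-v_{n}\qquad\text{and}\qquad2Xv_{n}=\mu_{n+2}w_{n+2}-\mu_{n+1}w_{n}.
\end{equation}

Restrict these functions to one closed orbit. Let $\hat{w}_{n}$ and $\hat{v}_{n}$ be their Fourier coefficients at one fixed frequency, on which $2X$ acts as $i\nu$. Equation \eqref{rec} becomes
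\[\hat{v}_{n}=\hat{v}_{n+2}-i\nu\hat{w}_{n+2}\qquad\text{and}\qquad\hat{w}_{n}=\frac{\mu_{n+2}}{\mu_{n+1}}\hat{w}_{n+2}-\frac{i\nu}{\mu_{n+1}}\hat{v}_{n}.\]
As $\mu_{n}=n^{2}+O(n)$, the numbers $N_{n}:=n|\hat{w}_{n}|+|\hat{v}_{n}|$ satisfy $N_{n}\leq\big(1+\frac{C}{n}\big)N_{n+2}$ for $n\geq n_{0}$, with $C$ independent of $n$. Iteration gives $N_{n}\ll b^{C}N_{n+2b}$ as $b\to\infty$. But $N_{n+2b}$ decays faster than any power of $b$, because $w$ and $Rw$ are smooth. Hence $N_{n}=0$ for all $n\geq n_{0}$.

Since $n_{0}$ depends on neither the orbit nor the frequency, each $w_{n}$ with $n\geq n_{0}$ vanishes on all the closed orbits. By (S1) it vanishes on the set $Z$ of a Schottky subgroup. It is analytic, so it is zero by Lemma \ref{unique}. The same argument applied to $\overline{w}$ handles the negative weights.
\end{proof}

\section{Relations Between Cycle Integrals \label{Rel}}

\subsection{Main Theorem and Proof}

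\begin{thm} \label{main}
Let $\Gamma$ be a non-elementary Fuchsian group, and take $f\in\A(\Gamma)$.
\begin{enumerate}
\item If $I_{\gamma}(f)=0$ for all hyperbolic $\gamma\in\Gamma$, then $f=Xu$ for some $u\in\A(\Gamma)$.
\item If $f$ is real and $I_{\gamma}(f)\in\Zb$ for all hyperbolic $\gamma\in\Gamma$, then $f=Xw+\alpha(X)$, where $w\in\A(\Gamma)$ and $\alpha$ is a closed $K$-invariant 1-form on $\Gamma\backslash G$ with integral periods.
\end{enumerate}
\end{thm}

\begin{proof}
By taking real and imaginary parts, we may assume that $f$ is real in both cases. Let $c=0$ in the first case and $c=1$ in the second. For every Schottky subgroup $\Gamma'\subseteq\Gamma$, Proposition \ref{global} gives a $\Gamma'$-invariant analytic solution $u:G\to\Rb/c\Zb$ of $Xu=f$.

We claim that up to a constant this solution does not depend on $\Gamma'$. Given two Schottky subgroups, choose two elements in each, so that the four have pairwise disjoint fixed point sets. By (S3), suitable powers of them generate a third Schottky group, which shares a Schottky subgroup with each of the first two. The uniqueness in Proposition \ref{global} now gives the claim.

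Applying it to $\Gamma'$ and $\gamma^{-1}\Gamma'\gamma$, we see that $\chi(\gamma):=u(\gamma g)-u(g)$ is independent of $g$ for each $\gamma\in\Gamma$. So $\chi$ is a homomorphism. For hyperbolic $\gamma$ it equals $I_{\gamma}(f)$, which is zero in $\Rb/c\Zb$. The hyperbolic elements generate $\Gamma$. Indeed, given $\gamma$, choose a hyperbolic $\beta$ whose attracting fixed point is not sent by $\gamma$ to its repelling one; then $\gamma\beta^{n}$ is hyperbolic for large $n$. Hence $u$ is $\Gamma$-invariant.

The real function $v:=\partial_{\theta}u$ is annihilated by $Q(\Omega)$. Its component $v_{0}$ is a constant, determined by the degree of $u$ on an orbit of $K$, and it is zero if $c=0$. Put
\[w:=\sum_{n\neq0}\frac{v_{n}}{2in}\qquad\text{and}\qquad\alpha:=du-dw.\]
Then $w$ is smooth and real with $Q(\Omega)w=0$, and $\alpha$ is closed with integral periods. As $\alpha(\partial_{\theta})=v_{0}$ is constant, Cartan's formula shows that $\alpha$ is $K$-invariant. Thus $\alpha(X)$ involves only the weights $\pm2$, and $Xw=f-\alpha(X)$ is $K$-finite. Proposition \ref{finite} gives $w\in\A(\Gamma)$, which is the second assertion. If $c=0$, then $u-w$ is $K$-invariant and $Q(\Omega)u=0$, so that $u\in\A(\Gamma)$.
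\end{proof}

\begin{proof}[Proof of Theorem \ref{relthm}]
The first part follows from Equation \eqref{obvious} and Theorem \ref{main}. It implies, under the assumption of the second part, that the vectors $\mathbf{I}(\gamma):=\big(I_{\gamma}(f_{1}),\dots,I_{\gamma}(f_{r})\big)$ span $\Cb^{r}$. Choose $\gamma_{0},\dots,\gamma_{r}$, with pairwise distinct closed orbits, whose vectors span. After replacing them by conjugates and then by powers, we may assume that they freely generate a Schottky group. For positive integers $n_{0},\dots,n_{r}$ and $N$, put $\beta_{N}:=\gamma_{0}^{Nn_{0}}\cdots\gamma_{r}^{Nn_{r}}$. By (S1) we have
\[\mathbf{I}(\beta_{N})=N\sum_{i}n_{i}\mathbf{I}(\gamma_{i})+O(1),\]
and $|\operatorname{tr}\beta_{N}|$ grows exponentially with $N$. For large $N$, the closed curve of $\beta_{N}$ in $\Gamma\backslash G$ contains exactly one long arc that stays near the orbit of $\gamma_{0}$. It is therefore not a multiple of a shorter curve, and $\beta_{N}$ is primitive.

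Let $P$ be a non-zero polynomial in $r+1$ variables, and let $P_{1}$ be its leading coefficient with respect to the first variable. The vectors $\sum_{i}n_{i}\mathbf{I}(\gamma_{i})$ are Zariski dense in $\Cb^{r}$, so we can choose one at which the top homogeneous part of $P_{1}$ is non-zero. Then $P_{1}\big(\mathbf{I}(\beta_{N})\big)$ is bounded away from zero for large $N$, while the other coefficients grow at most polynomially. It follows that $P\big(|\operatorname{tr}\beta_{N}|,\mathbf{I}(\beta_{N})\big)\neq0$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intthm}]
The imaginary part of $f$ has vanishing cycle integrals. Applying Theorem \ref{main} to the real part, we find that $I_{\gamma}(f)$ is the value of a class in $H^{1}(\Gamma\backslash G,\Zb)$ on the closed orbit of $\gamma$. The space $\Gamma\backslash G$ is the complement of the trefoil knot, and this group is generated by the winding number of the discriminant form $\eta^{24}$ (see \cite{Gh}). From $R\eta^{24}=-4\pi E_{2}^{*}\eta^{24}$ and $L\eta^{24}=0$ we get $X\log\eta^{24}=-2\pi E_{2}^{*}$. The winding number along the orbit is therefore $I_{\gamma}(iE_{2}^{*})$. So all the cycle integrals of $f-imE_{2}^{*}$ vanish for some $m\in\Zb$, and Theorem \ref{main} applies again.
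\end{proof}

\subsection{Forms of Small Weight}

To apply Theorem \ref{relthm}, we must know that certain forms are not derivatives along the flow. Call a function \emph{even} or \emph{odd} if it involves only weights $2n$ with $n$ of that parity. The operator $X$ interchanges the two parities, so $X\A(\Gamma)$ contains the even and the odd part of each of its elements.

\begin{lem} \label{notexact}
Let $\Gamma$ be any Fuchsian group, and take $f\in X\A(\Gamma)$. If $f$ is regular of weight 0, then $f=0$. If $f$ has weight 2 and is annihilated by a power of $\Omega$, then $f$ is holomorphic.
\end{lem}

\begin{proof}
We may assume that $f$ is non-zero and lies in one generalized eigenspace of $\Omega$, with eigenvalue $\mu$. Write $f=Xu$, with $u$ in the same generalized eigenspace and of the opposite parity. Let $u_{M}$ and $u_{N}$ be the lowest and the highest non-zero components of $u$.

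If $f$ has weight 0, then $M$ and $N$ are odd, so $N\geq1$ or $M\leq-1$. In the first case $Ru_{N}=0$, and Equation \eqref{Casimir} gives $\mu=N(N+1)$. In the second case $Lu_{M}=0$ and $\mu=|M|(|M|+1)$. Since $\Delta_{0}=-\Omega$, both contradict regularity.

If $f$ has weight 2 and $\mu=0$, then $M$ and $N$ are even, and the same argument excludes $N\geq2$ and $M\leq-2$. So $u$ has weight 0 and $Lu=0$, and $f=\frac{1}{2}Ru$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jthm}]
Suppose that $P_{1}(j)+P_{2}(j)E_{2}^{*}$ lies in $X\A(\Gamma)$, for polynomials $P_{1}$ and $P_{2}$. By parity, each summand does. The first is regular, so $P_{1}=0$ by Lemma \ref{notexact}. The image of the second under $\Omega$ is the holomorphic form $\frac{3}{\pi}RP_{2}(j)$ of weight 2, so that summand is annihilated by $\Omega^{2}$. It is then holomorphic by the same lemma, which forces $P_{2}=0$. The second part of Theorem \ref{relthm} now gives the result.
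\end{proof}

\begin{proof}[Proof of Theorem \ref{densthm}]
We use the central limit theorem of Lalley \cite{La} for weakly mixing Axiom A flows. For a smooth real function $f$, it gives a mean $m(f)$, linear in $f$, such that the distribution of $\big(I_{\gamma}(f)-Tm(f)\big)/\sqrt{T}$ over the primitive closed orbits of length at most $T$ tends to a centered normal law. The variance is zero only if $I_{\gamma}(f)=m(f)\ell(\gamma)$ for all $\gamma$.

The flow on $\Gamma\backslash Z$ is weakly mixing. Otherwise a non-zero constant function would have integral cycle integrals, and the even part of the identity in Theorem \ref{main} would contradict Lemma \ref{notexact}.

Let $f$ be a non-trivial real linear combination of the $f_{i}$. Then $f-m(f)$ is regular and non-zero, so its cycle integrals do not all vanish, by Theorem \ref{main} and Lemma \ref{notexact}. The variance of $f$ is thus positive. By the Cram\'er--Wold theorem, the vectors $\big(\mathbf{I}(\gamma)-T\mathbf{m}\big)/\sqrt{T}$, with $\mathbf{m}=\big(m(f_{i})\big)_{i}$, converge in distribution to a non-degenerate Gaussian law on $\Rb^{r}$.

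Now scale the polynomial $\mathbf{x}\mapsto P(T\mathbf{m}+\sqrt{T}\mathbf{x})$ so that its coefficient vector has norm 1. Any sequence $T\to\infty$ has a subsequence along which these polynomials converge to some $P_{\infty}\neq0$. Inside a fixed ball, their zero sets eventually lie in any given neighborhood of the zero set of $P_{\infty}$. As the latter has Gaussian measure zero, the proportion of classes with $P\big(\mathbf{I}(\gamma)\big)=0$ tends to zero.
\end{proof}

\subsection{Nearly Holomorphic Modular Forms}

\begin{proof}[Proof of Theorem \ref{nhthm}]
Let $h$ be holomorphic of weight $2M$, with $M=k-1-2b$ for some $b\geq0$. Set
\[\sigma(h):=\sum_{i=0}^{b}c_{i}R^{2i}h,\qquad c_{0}:=1,\qquad c_{i+1}:=\frac{c_{i}}{(2i+2)(2M+2i+1)}.\]
Equation \eqref{Casimir} gives $LR^{2i+2}h=-(2i+2)(2M+2i+1)R^{2i+1}h$, so that the sum telescopes under $R+L$:
\begin{equation} \label{chain}
2X\sigma(h)=c_{b}R^{2b+1}h.
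\end{equation}
This shows that the stated forms have vanishing cycle integrals.

Conversely, suppose that the cycle integrals of $f$ vanish. By Theorem \ref{main} we have $f=Xu$, and we may assume that $u_{n}=0$ for $n\equiv k\pmod 2$. Write $u=u^{-}+u^{+}$, where the two parts collect the components with $n<k$ and $n>k$. Then $Xu^{-}=\frac{1}{2}Ru_{k-1}$ and $Xu^{+}=\frac{1}{2}Lu_{k+1}$ both have weight $2k$.

The lowest component of $u^{-}$ is annihilated by $L$, and the others satisfy $Lu_{n+2}=-Ru_{n}$. By induction, each of them is annihilated by a power of $L$. Likewise, each component of $u^{+}$ is annihilated by a power of $R$. Since $f$ is nearly holomorphic, the function $Xu^{+}=f-Xu^{-}$ is annihilated by powers of both operators. It thus generates a finite-dimensional representation of $G$, and as $\Gamma$ is Zariski dense, it is constant. Its cycle integrals vanish, so it is zero, and $f=Xu^{-}$.

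Let $h$ be the lowest component of $u^{-}$, which is holomorphic. By Equation \eqref{chain}, the derivative of $u^{-}-\sigma(h)$ along $X$ still has weight $2k$, and the lowest weight of this difference is larger. Repeating this step, we obtain $f=\sum_{b}R^{2b+1}h_{b}$ with $h_{b}$ holomorphic on $\mathcal{H}$ of weight $2k-4b-2$.

It remains to check the growth at the cusps. The summands are eigenfunctions of $\Omega$, and their eigenvalues $M(M-1)$ are distinct because all the $M$ have the same parity. So each summand is a polynomial in $\Omega$ applied to $f$, and lies in $\widetilde{M}_{2k}^{!}(\Gamma)$. At any cusp, the coefficient of $y^{0}$ in $R^{2b+1}h_{b}$ is $(2i\partial_{z})^{2b+1}h_{b}$. Hence the principal part of $h_{b}$ is finite, and $h_{b}$ is weakly holomorphic.
\end{proof}

\end{document}
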